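\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Thin spheres and meridional planar surfaces for graphs]{Thin spheres and meridional planar surfaces for graphs in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a trivalent graph in $S^3$ is in thin position but not in bridge position, then each thinnest level sphere is incompressible and not boundary parallel in the graph complement. This extends a theorem of Wu to graphs. It also strengthens a theorem of Li, which gives an essential almost meridional planar surface in the complement. We then show that the word ``almost'' cannot be removed from Li's theorem: there are graphs of genus two, and of every genus at least 15, whose thin position is not bridge position and whose complement contains no essential meridional planar surface.
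\end{abstract}
\maketitle

Thin position was introduced for knots by Gabai \cite{Ga} and carried over to graphs by Scharlemann and Thompson \cite{ST}, see also \cite{GST} and \cite[section 5]{S}. When thin position fails to be bridge position, one expects to find a planar surface in the complement that accounts for the failure. For knots, Thompson \cite{Th} found an essential meridional planar surface, and Wu \cite{Wu} showed that a thinnest level sphere is such a surface.

Li \cite{Li} proved that if thin position for a trivalent graph is not bridge position, then the complement contains an essential planar surface whose boundary curves are meridians, with at most one exception. This differs from the results for knots in two ways: the surface is not a level surface, and one of its boundary curves is uncontrolled. Taylor and Tomova \cite{TT} later obtained incompressible thin surfaces for graphs, but for a different kind of thin position, in which the surfaces need not be levels of a height function. In this paper we address both differences. We prove Wu's theorem for graphs, which gives an incompressible level surface with no exceptional boundary curve and implies Li's theorem. We then show that the exceptional curve is unavoidable if the surface is also required to be $\partial$-incompressible.

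\begin{definition}
We use the terminology of \cite{Li}, and all planar surfaces are connected. A properly embedded orientable surface in a compact orientable 3-manifold is \emph{essential} if it is a compressing disk for the boundary, or if it is not a disk and is incompressible and $\partial$-incompressible. A 2-sphere counts as incompressible if it bounds no 3-ball. Let $\Gamma$ be a graph in $S^3$ with open regular neighborhood $N(\Gamma)$. A \emph{meridian} is an essential simple closed curve in $\partial\overline{N(\Gamma)}$ that bounds a disk in $\overline{N(\Gamma)}$. A planar surface in $S^3-N(\Gamma)$ is \emph{meridional} if all of its boundary curves are meridians, and \emph{almost meridional} if at most one of them is not.
\end{definition}

The definitions of thin position and of a thinnest level sphere are recalled below. A trivalent graph may be disconnected and may have circle components.

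\begin{theorem}\label{Tlevel}
Let $\Gamma$ be a trivalent graph in $S^3$ in thin position. Then either
\begin{enumerate}
\item $\Gamma$ is in bridge position, or
\item for every thinnest level sphere $P$, the meridional planar surface $P-N(\Gamma)$ is incompressible and not $\partial$-parallel in $S^3-N(\Gamma)$.
\end{enumerate}
\end{theorem}

Other thin spheres can be compressible, even for knots \cite{BZ}. Part (1) of the next corollary is Li's theorem with a bound on the number of boundary curves. Part (2) removes one of the three alternatives in the second theorem of \cite{Li}, where the two kinds of strong irreducibility are defined.

\begin{corollary}\label{Cli}
\leavevmode
\begin{enumerate}
\item In case (2) of Theorem~\ref{Tlevel}, $S^3-N(\Gamma)$ contains an essential almost meridional planar surface with at most $|P\cap\Gamma|$ boundary curves.
\item The complement of any graph in $S^3$ contains either an essential almost meridional planar surface, or a meridional planar surface that is strongly irreducible and $\partial$-strongly irreducible.
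\end{enumerate}
\end{corollary}

Theorem~\ref{Tlevel} gives a meridional surface and Li's theorem gives an essential one. The exact analogue of Thompson's theorem would give a surface with both properties. This analogue is false, already in the smallest genus not covered by Thompson's theorem. The genus of a connected graph is its first Betti number.

\begin{theorem}\label{Texample}
Suppose $g=2$ or $g\ge15$. Then there is a connected trivalent graph $\Gamma\subset S^3$ of genus $g$ such that
\begin{enumerate}
\item thin position for $\Gamma$ is not bridge position, whether or not edge slides are allowed, and
\item $S^3-N(\Gamma)$ contains no essential meridional planar surface.
\end{enumerate}
For $g=2$, the complement of $\Gamma$ has incompressible boundary.
\end{theorem}

Our examples with $g\ge15$ have compressible boundary. We do not know whether there are examples with $3\le g\le14$; the restriction on $g$ comes only from the width estimate in part (1). The genus two example contains what Ozawa and Wang \cite{OW} call a Hopf $\rho$-tangle. They observed that the pair of pants bounding this tangle is $\partial$-compressible, and they found genus two handlebody-knots with no essential meridional pair of pants. Here we have to exclude planar surfaces with any number of boundary curves, and these curves may be arbitrary meridians of the handlebody.

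\begin{notation}
We write $|Z|$ for the number of components of a space $Z$ and $\overline{Z}$ for its closure. Homotopies of paths fix the endpoints.
\end{notation}

Let $h$ be the standard height function on $S^3$ minus two poles. We assume that $\Gamma$ is in normal form: $h$ is Morse on the edges, each vertex is a $Y$-vertex (two edge ends above it) or a $\lambda$-vertex (two edge ends below it), and the vertices and the critical points on the edges have distinct heights. We call all of these points critical points. The \emph{minima} are the local minima on edges and the $Y$-vertices, and the \emph{maxima} are the local maxima on edges and the $\lambda$-vertices. A generic level sphere is \emph{thin} if the nearest critical point below it is a maximum and the nearest one above it is a minimum, and \emph{thick} in the opposite situation. A \emph{thinnest level sphere} is a thin sphere that meets $\Gamma$ in the fewest points. The graph is in \emph{bridge position} if there is no thin sphere.

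The width in \cite{Li} is taken from \cite{S}. It is unchanged when two adjacent maxima or two adjacent minima are exchanged, and it drops when a maximum moves below a minimum. To be definite we use the formula of Goda, Scharlemann and Thompson \cite[section 2]{GST}, which has these properties. For a critical point $c$, let $n(c)$ be the number of points of $\Gamma$ in a level just below $c$. Put $j(c)=1$ if $c$ is a vertex and $j(c)=2$ otherwise. The \emph{width} is $W(\Gamma)=\sum_c j(c)n(c)$. Define the \emph{weight} of a minimum $c$ to be $(n(c)+j(c))^2-n(c)^2$, and let $w(\Gamma)$ be the sum of the weights of the minima. If there are $v_Y$ $Y$-vertices and $v_\lambda$ $\lambda$-vertices, then summing by parts gives
\[
W(\Gamma)=w(\Gamma)+\tfrac12(v_Y-v_\lambda),\qquad
w(\Gamma)=\sum_{S\text{ thick}}|S\cap\Gamma|^2-\sum_{S\text{ thin}}|S\cap\Gamma|^2,
\]
where we take one sphere from each thick or thin interval of heights. In particular $w$ is unchanged if $h$ is replaced by $-h$.

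We say $\Gamma$ is in \emph{thin position} if no isotopy reduces $W$. One may also minimize over edge slides. A graph that is thin in this stronger sense is thin in ours, so Theorem~\ref{Tlevel} covers both conventions. The precise formula is not important either. The proofs of Theorem~\ref{Tlevel} and of the genus two case of Theorem~\ref{Texample} also apply to the width $\sum_{\text{thick}}f(|S\cap\Gamma|)-\sum_{\text{thin}}f(|S\cap\Gamma|)$, for any increasing strictly convex function $f$.

The proof of incompressibility below adapts Wu's argument \cite{Wu}, with weights on the minima to account for the vertices.

\begin{proof}[Proof of Theorem~\ref{Tlevel}]
Let $P=h^{-1}(0)$ be a thinnest level sphere and put $n=|P\cap\Gamma|$. There are points of $\Gamma$ on both sides of $P$, so the theorem holds if $n=0$. Assume $n>0$, and let $B$ be the 3-ball above $P$.

Suppose $P-N(\Gamma)$ is $\partial$-parallel, say into $B$. Then the frontier of a neighborhood of $T=\Gamma\cap B$ is connected and planar, so $T$ is a tree. Moreover $B$ is obtained from a regular neighborhood of $T$ by adding a collar. Hence there is an orientation preserving homeomorphism $(B,T')\to(B,T)$, where $T'$ is a tree with no minima. After inserting a braid at the bottom of $T'$, we may assume that the homeomorphism is the identity on $P$. Then $T$ is isotopic to $T'$ relative to $P$. Replacing $T$ by $T'$ deletes all minima above $P$. There is at least one, and each has weight at least 3. The term $\frac12(v_Y-v_\lambda)$ changes by at most 1 for each deleted minimum. So $W$ decreases, a contradiction. The same estimate applies below $P$.

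Now suppose $P-N(\Gamma)$ has a compressing disk $D$. The isotopies that follow preserve the type of every critical point, so it suffices to reduce $w$, and by symmetry we may assume $D\subset B$. The curve $\partial D$ cuts $P$ into disks $D_1$ and $D_2$. The disk $D$ divides $\Gamma\cap B$ into graphs $T_1$ and $T_2$, where $T_i$ has its endpoints in $D_i$, and each $T_i$ meets $P$. Let $C_i\subset B$ be the vertical column over $D_i$.

We claim that $T_i$ can be put in $C_i$ without changing any critical height. The vertical projection of $T_1$ to $P$ misses an interior point of $D_2$. So, ignoring $T_2$, a level preserving isotopy fixed near the endpoints takes $T_1$ to a graph $T_1'\subset C_1$. Define $T_2'\subset C_2$ in the same way. On the other hand, an isotopy of $B$ fixing $P$ makes $D$ vertical and takes $T_i$ to a graph $T_i''\subset C_i$. The graphs $T_i'$ and $T_i''$ are isotopic in $B$ relative to their endpoints. They are therefore isotopic in $C_i$, because $B$ can be shrunk into $C_i$ keeping both fixed. This proves the claim. We may now move $T_1$ and $T_2$ vertically and independently, so their two sequences of critical points can be interleaved in any way.

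For a generic $t\ge0$, let $a(t)$ and $b(t)$ be the numbers of points of $T_1$ and $T_2$ at height $t$. Let $t^*>0$ be the height of the highest minimum of $\Gamma$, and suppose this minimum lies on $T_2$. Then
\[
a(t)+b(t)\ge n\qquad\text{for } 0\le t<t^*,
\]
since otherwise a level in this range with the smallest value of $a+b$ would be a thin sphere with fewer than $n$ points. Also, $T_1$ lies below height $t^*$. Otherwise we could lower a maximum of $T_1$ to just below $t^*$, which reduces the weight of the highest minimum and changes no other weight.

Let $t_1<t^*$ be a generic height just above the first critical height at which $a$ drops to zero. Then $b(t_1)\ge n>b(0)$. Let $b_0$ be the least value of $b$ on $[0,t_1]$. Let $q$ be the last critical point below $t_1$ at which $b$ leaves the value $b_0$. Thus $q$ is a minimum of $T_2$. If $t_0$ is a height just below $q$, then $b(t_0)=b_0$ and $a(t_0)>0$.

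Reorder the critical points between $t_0$ and $t_1$ so that all those of $T_1$ come first. Each minimum of $T_1$ in this range now lies beside only $b_0$ strands of $T_2$, and each minimum of $T_2$ lies beside no strand of $T_1$. Since the weight of $c$ is strictly increasing in $n(c)$, no weight increases and the weight of $q$ decreases. This contradicts thin position.
\end{proof}

Corollary~\ref{Cli} follows from the next lemma, whose point is that $\partial$-compressions can be chosen so as not to create a second exceptional curve.

\begin{lemma}\label{Lbdry}
Suppose $X=S^3-N(\Gamma)$ contains an almost meridional planar surface with $n$ boundary curves that is incompressible and not $\partial$-parallel. Then $X$ contains an essential almost meridional planar surface with at most $n$ boundary curves.
\end{lemma}

\begin{proof}
A reducing sphere or a compressing disk for $X$ is essential and almost meridional. So we may assume that $X$ is irreducible and $\partial X$ is incompressible. Choose a surface $F$ as in the hypothesis with $|\partial F|$ minimal. Suppose $F$ can be $\partial$-compressed along an essential arc $\alpha$, giving a surface $F'$. Each component of $F'$ is incompressible and has fewer boundary curves than $F$. We claim that each component is $\partial$-parallel.

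If $\alpha$ joins different boundary curves, then $F'$ is connected. It is a disk or is almost meridional, since a band sum of two meridians bounds a disk in $\overline{N(\Gamma)}$. So the claim follows from minimality.

Suppose both ends of $\alpha$ lie on a curve $c$. Then $F'=F_1\sqcup F_2$, neither $F_i$ is a disk, and $c$ is replaced by curves $c_i\subset\partial F_i$. Choose the labels so that all curves of $\partial F_2-c_2$ are meridians. By minimality $F_2$ is $\partial$-parallel. Hence $c_2$ cobounds a planar surface in $\partial X$ with meridians, and is itself a meridian. If $c$ is a meridian, then so is $c_1$, because $c$, $c_1$ and $c_2$ cobound a pair of pants. If $c$ is not a meridian, then all curves of $\partial F_1-c_1$ are meridians. In both cases $F_1$ is almost meridional, so it too is $\partial$-parallel.

The surface $F$ is recovered from $F'$ by attaching a half tube along an arc $\gamma\subset\partial X$. If $\gamma$ lies outside the regions of parallelism, then these regions are disjoint and $F$ is $\partial$-parallel. Otherwise $F$ lies in the region of parallelism of a component $F_0$ of $F'$. The fundamental group of this region is carried by $F_0$, while $\pi_1(F_0)$ is a proper free factor of $\pi_1(F)$. So $F$ is compressible. Both cases are contradictions.
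\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cli}]
Part (1) follows from Theorem~\ref{Tlevel} and Lemma~\ref{Lbdry}. By the second theorem of \cite{Li}, a graph complement contains one of the two surfaces in part (2) or a nonseparating incompressible almost meridional planar surface. A nonseparating surface is not $\partial$-parallel, so Lemma~\ref{Lbdry} applies to it.
\end{proof}

Next we construct the genus two example. Let $\tau_y\cup\tau_z$ be a trivial 2-string tangle in a 3-ball $B$. Its exterior $Y$ is a genus two handlebody. The surface $\partial Y$ consists of a 4-holed sphere $Q\subset\partial B$ and two tubes, whose core curves we call $y$ and $z$. Let $E\subset Y$ be the disk separating the strings and put $e=\partial E$.

A \emph{slope} is an isotopy class of essential nonperipheral simple closed curves in $Q$, and $d$ denotes distance between slopes in the Farey graph. We recall three standard facts. The only slope that bounds a disk in $Y$ is $e$. Each essential arc in $Q$ is disjoint from exactly one slope, called the slope of the arc. The slopes of disjoint essential arcs are at distance at most 2.

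Fix a curve $x\subset Q$ with
\[
d(x,e)\ge25
\]
such that each disk of $\partial B-x$ contains one end of $\tau_y$ and one end of $\tau_z$. Such curves exist because the Farey graph has infinite diameter, and each of its triangles contains a slope that partitions the four ends in this way.

Place $B$ below the level sphere $\partial B$ so that each string has one minimum and no other critical point. Over one disk of $\partial B-x$, join the two ends by a $\lambda$-vertex. Three strands now continue up to a level sphere $P_1$. Their exterior below $P_1$ is a copy of $Y$ in which their meridians are $x$, $y$ and $z$, and we name the strands accordingly. Let $L\subset P_1$ be a circle that passes through the $z$-strand and separates the other two. End the $z$-strand on $L$, and join the other two strands above $P_1$ by an arc with a single maximum.

The resulting graph $\Gamma_1$ is a handcuff graph. It consists of the loop $L$, a second loop $K$, and an edge between them with meridian $z$. After tilting $L$, it has one $Y$-vertex and one $\lambda$-vertex, and the successive levels meet it in $2,4,3,4,2$ points. Thus
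\[
W(\Gamma_1)=16-9+16=23.
\]

Put $H=\overline{N(\Gamma_1)}$ and $X=S^3-N(\Gamma_1)$. Since $\Gamma_1$ is connected, $X$ is irreducible. With $L$ level, $P_1\cap X$ consists of two annuli, and the part of $X$ above $P_1$ is a product between them. So $X$ is obtained from $Y$ by identifying annular neighborhoods $A_x$ and $A_y$ of $x$ and $y$ in $\partial Y$. Their common image is an incompressible annulus $A\subset X$, of type 2 in the sense of \cite{KO}. Its boundary consists of a meridian $\mu$ of $K$ and a longitude $l$ of $L$.

Cutting $\partial X$ along $\mu\cup l$ gives the 4-holed sphere $\Sigma=\overline{\partial Y-(A_x\cup A_y)}$. Write $\partial A_x=x^-\cup x^+$ and $\partial A_y=y^-\cup y^+$, where $x^-,y^-$ are the copies of $\mu$ and $x^+,y^+$ are the copies of $l$. The curve $z$ separates $x^-\cup y^-$ from $x^+\cup y^+$ in $\Sigma$. Note also that $\overline{S^3-Y}$ is a neighborhood of the $\theta$-graph obtained by coning off the three strands above $P_1$. So it is a handlebody, and $x$ and $y$ bound disks that cut it into a ball.

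\begin{lemma}\label{Lirr}
The boundary of $X$ is incompressible.
\end{lemma}

\begin{proof}
Suppose not, and choose a compressing disk $D$ with $|D\cap A|$ minimal. By the usual surgery on innermost circles and outermost arcs of $A$, all components of $D\cap A$ are spanning arcs of $A$. Then $D$, or an outermost subdisk of $D$, is an essential disk in $Y$ meeting $x$ at most once. Hence $x$ is conjugate to a power of a basis element of the free group $\pi_1(Y)$, and adding a 2-handle along $x$ gives a manifold whose fundamental group is the free product of $\mathbb Z$ and a cyclic group. But this manifold is the exterior of the 2-bridge knot determined by $e$ and $x$. The knot is nontrivial because $d(x,e)\ge2$, a contradiction.
\end{proof}

The next lemma uses the idea of Hatcher and Thurston \cite{HT} that a surface in a 2-bridge complement traces out a path of slopes. A planar surface has too little topology to trace out a long path.

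\begin{lemma}\label{Lmu}
An essential meridional planar surface $F\subset X$ can be isotoped so that $\partial F$ is disjoint from $\mu\cup l$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lirr}, $F$ is not a disk. Isotope $F$ so that $\partial F$ meets $\mu\cup l\cup z$ minimally and no circle of $F\cap A$ is trivial in $A$. For each $c\in\{\mu,l,z\}$ we have the following property.
\begin{itemize}
\item[$(*)$] No path in $F$ joining two different points of $\partial F\cap c$ is homotopic in $X$ to a path in $c$.
\end{itemize}
Indeed, by the loop theorem applied to the double of $F$ in the double of $X$, such a path is homotopic in $F$ to a path in $\partial F$. Since $\partial X$ is incompressible, this path in $\partial F$ is homotopic in $\partial X$ to a path in $c$. So $\partial F$ and $c$ form a bigon, contrary to minimality.

By $(*)$, every arc of $F\cap A$ is a spanning arc. So $\partial F$ meets $\mu$ and $l$ in the same number $n$ of points, and we must show that $n=0$. Put $m=|\partial F\cap z|$. The curve $z$ cuts $\partial H$ into two punctured tori, and a meridian in the one containing $\mu$ is parallel to $\mu$ or to $z$. So $m=0$ implies $n=0$. Assume from now on that $n,m>0$. Both numbers are even, since two meridians have algebraic intersection number zero. Put $N=n+m\ge4$.

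Cutting $F$ along its $n$ arcs in $A$ gives an incompressible surface $F'\subset Y$ with planar components. Its boundary meets $x$, $y$ and $z$ in $n$, $n$ and $m$ points. Every curve of $\partial F'$ meets $x\cup y\cup z$. Otherwise it would be a curve of $\partial F$ parallel to $\mu$, $l$ or $z$, and $\partial F$ crosses each of these essentially. Let $G_0$ be the union of the components of $F'$ that meet $y\cup z$. By planarity,
\[
\chi(G_0)\ge 2-(2n+m)>-2N.
\]
We may assume that $\partial G_0$ crosses the two tubes in spanning arcs. By $(*)$, the surface $G=G_0$ has the following property.
\begin{itemize}
\item[$(**)$] No path in $G$ joining two different points of $\partial G\cap y$ is homotopic in $Y$ to a path in $y$, and the same holds for $z$.
\end{itemize}

We now define incompressible surfaces $G_1,\dots,G_r$ in $Y$. They all agree with $G_0$ on the tubes, and each of their components meets a tube. In particular $\chi(G_i)\le N$. If $\partial G_i$ is disjoint from a curve of slope $e$, we stop. Otherwise isotope $G_i$ away from the tubes so that $|\partial G_i\cap e|$ is minimal and $G_i\cap E$ has no circles. An arc $\alpha$ of $G_i\cap E$ that is outermost in $E$ cuts off a disk meeting $e$ in an arc $\beta$. Let $G_{i+1}$ be obtained by $\partial$-compressing $G_i$ along this disk and discarding any component that misses the tubes. Up to a homotopy that fixes the tubes, $G_{i+1}$ is a subsurface of $G_i$ cut along $\alpha$. So it is incompressible and satisfies $(**)$.

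Suppose $\alpha$ cuts off from $G_i$ a disk that misses the tubes, and let $\beta'\subset Q$ be the rest of the boundary of this disk. Then $\beta\cup\beta'$ is a simple closed curve in $Q$ that bounds a disk in $Y$. It is essential in $Q$ by the minimality of $|\partial G_i\cap e|$, so it has slope $e$. It can be pushed off $\partial G_{i+1}$, so the process stops at $G_{i+1}$. At every other step no disk is discarded, and $\chi(G_{i+1})\ge\chi(G_i)+1$. Hence the process stops after $r\le3N$ steps.

Let $\mathcal A_i$ be the set of arc components of $\partial G_i\cap Q$. It consists of $N$ arcs, and they are essential in $Q$ by $(**)$. Every arc of $\mathcal A_r$ has slope $e$. The arcs of $\mathcal A_0$ meet $x$ in at most $n<N$ points, so one of them, say $a_0$, has slope $x$.

Each step changes at most two arcs, up to isotopy. So $\mathcal A_i$ and $\mathcal A_j$ have an arc in common whenever $|i-j|\le N/2-1$. Since $N/2-1\ge N/4$ and $r\le 3N$, there are indices $0=i_0\le i_1\le\dots\le i_{12}=r$ and arcs $a_s\in\mathcal A_{i_{s-1}}\cap\mathcal A_{i_s}$ for $1\le s\le12$. The arcs $a_{s-1}$ and $a_s$ both belong to $\mathcal A_{i_{s-1}}$, so their slopes are at distance at most 2. Thus $d(x,e)\le24$, contrary to the choice of $x$.
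\end{proof}

For the remaining case we need a theorem of Morimoto \cite{Mo}, which is also stated and used in \cite[section 4]{GST}. We state it for $S^3$.

\begin{lemma}[Morimoto \cite{Mo}]\label{LMo}
Let $S^3=V_1\cup V_2$ be a genus two Heegaard splitting. Let $S$ be a 2-sphere such that $S\cap V_1$ is a nonempty union of nonseparating disks and $S\cap V_2$ is incompressible in $V_2$. Then $S\cap V_2$ is $\partial$-parallel in $V_2$.
\end{lemma}

\begin{lemma}\label{Lnone}
The manifold $X$ contains no essential meridional planar surface.
\end{lemma}

\begin{proof}
Suppose $F$ is such a surface. Since $X$ is irreducible, $\partial F\ne\emptyset$. By Lemma~\ref{Lmu} we may assume that $\partial F$ lies in the interior of $\Sigma$. Subject to this, isotope $F$ to minimize $|F\cap A|$. Then $F\cap A$ consists of core circles of $A$, and cutting $F$ along them gives an incompressible surface $F'\subset Y$ with planar components.

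A curve in $\Sigma$ that separates $x^+$ from $y^+$ is homologous in $H$ to $\pm l\ne0$, so it is not a meridian. Hence each curve of $\partial F$ is parallel in $\Sigma$ to $x^-$ or $y^-$, or separates $x^-\cup y^-$ from $x^+\cup y^+$. It follows that every curve of $\partial F'$ is nonseparating in $\partial Y$. These curves can be made disjoint from $x\cup y$, so they bound disjoint disks in the handlebody $\overline{S^3-Y}$. By Lemma~\ref{LMo}, every component of $F'$ is $\partial$-parallel in $Y$.

An incompressible surface in a product $R\times I$ with boundary in $R\times\{0\}$ is parallel into $R\times\{0\}$ \cite[Proposition 3.1]{Wa}. So we can choose a component $F_0$ of $F'$ that is parallel to a subsurface $R\subset\partial Y$ through a region containing no other component of $F'$.

Suppose $R$ is an annulus. No curve of $\partial F$ is parallel in $\Sigma$ to $x^+$ or $y^+$, so there are three possibilities. If $R\subset\Sigma$, then $F=F_0$ is a $\partial$-parallel annulus in $X$, and is not essential. If $R$ lies in $A_x$ or $A_y$, then pushing $F_0$ across $A$ removes two circles of $F\cap A$. If $R$ has one boundary curve in $\Sigma$ and the other in $A_x$ or $A_y$, then the same push moves a curve of $\partial F$ across $\mu$ and removes one circle. Each case is a contradiction.

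Therefore $\chi(R)<0$, and $R$ contains a piece $R_0$ of $\Sigma$ cut along $\partial F$ with $\chi(R_0)<0$. Since $\Sigma$ is connected and $\partial F\neq\emptyset$, some curve $c$ of $\partial R_0$ belongs to $\partial F$. By the choice of $F_0$, this curve lies in $\partial R$. Let $\beta$ be an essential arc in $R_0$ with both ends on $c$. The parallelism gives a disk, with interior disjoint from $F$, bounded by $\beta\subset\partial X$ and an arc $\alpha\subset F$. The two loops formed by $\beta$ and subarcs of $c$ are essential in $\partial X$, hence in $X$ by Lemma~\ref{Lirr}. So $\alpha$ does not cut off a disk from $F$. Thus $F$ is $\partial$-compressible, a contradiction.
\end{proof}

We also need a lower bound for the width of a bridge position.

\begin{lemma}\label{Lbridge}
Let $\Gamma$ be a connected trivalent graph of genus $g$ in bridge position. If $S^3-N(\Gamma)$ is not a handlebody, then $W(\Gamma)\ge(g+3)^2$.
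\end{lemma}

\begin{proof}
Suppose the bridge sphere meets $\Gamma$ in $b$ points and cuts it into $c_+$ trees above and $c_-$ trees below. The exterior of the trees on each side is a handlebody. If $c_+=1$ or $c_-=1$, the exterior on that side is a collar of the punctured bridge sphere, and $S^3-N(\Gamma)$ is a handlebody. So $c_\pm\ge2$. Computing $\chi(\Gamma)$ gives $b=g-1+c_++c_-$. Also $v_Y=b-2c_-$ and $v_\lambda=b-2c_+$. Hence
\[
W(\Gamma)=b^2+c_+-c_-\ge\bigl(g+3+(c_--2)\bigr)^2-(c_--2)\ge(g+3)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Texample}]
First let $g=2$ and $\Gamma=\Gamma_1$. By Lemmas~\ref{Lirr} and~\ref{Lbridge}, every bridge position of every trivalent spine of $H$ has width at least 25. Since $W(\Gamma_1)=23$, part (1) holds. Part (2) is Lemma~\ref{Lnone}.

Now let $g=k+1$ with $k\ge2$. The idea is to re-embed $X$ by tying a knot in $K$, and then to drill out tunnels for this knot. Take level spheres $P_1,\dots,P_k$ in increasing order, and keep the part of $\Gamma_1$ below $P_1$. Between $P_{i-1}$ and $P_i$, let the $z$-strand be vertical. In the ball complementary to it, let the other two strands form the rational tangle with a horizontal row of three crossings. This tangle is obtained from the 4-plat of a trefoil by deleting a cup and a cap, so it can be drawn with one minimum and one maximum. In each $P_i$ add a circle $L_i$ that passes through the $z$-strand and separates the other two. End the $z$-strand on $L_k$, and join the other two strands above $P_k$ by an arc with a single maximum. For $i<k$, tilt $L_i$ and split its 4-valent vertex into a $Y$-vertex and a $\lambda$-vertex. Tilt $L_k$ as before.

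We obtain a trivalent graph $\Gamma_k$ of genus $g$ with $v_Y=v_\lambda=k$. The two lowest minima contribute 16 to $w$, each circle $L_i$ contributes $4^2-3^2$, and each of the $k-1$ trefoil tangles contributes $5^2-3^2$. Thus
\[
W(\Gamma_k)=23k.
\]
Put $H_k=\overline{N(\Gamma_k)}$ and $X_k=S^3-N(\Gamma_k)$. We continue to write $K$ for the cycle formed by the $x$- and $y$-strands. Its part above $P_1$ is an arc $\kappa$ whose knot type $J$ is a connected sum of $k-1$ trefoils.

Regard the circles $L_i$ as level again. The part of $X_k$ between $P_{i-1}$ and $P_i$ is the exterior of a rational tangle. A disk $E_i$, which we take disjoint from $P_{i-1}\cup P_i$, cuts it into collars of its two tubes. So cutting $X_k$ along $E_2,\dots,E_k$ gives a manifold $X'=Y\cup V$, where $V$ is a collar of the tube around $\kappa$ and is attached along $A_x$ and $A_y$. There is therefore a homeomorphism $\phi\colon X'\to X$ extending the identity on $Y$.

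In particular $X_k$ is obtained by adding 1-handles to a manifold with incompressible boundary of genus two, and it is not a handlebody. By Lemma~\ref{Lbridge}, every bridge position of every trivalent spine of $H_k$ has width at least $(k+4)^2$. This exceeds $23k$ when $k\ge14$, which proves part (1).

To prove part (2), let $M=\overline{S^3-X'}$. The complement of $V\cup N(\kappa)$ in the ball above $P_1$ is the knot exterior $E(J)$. So $M$ is the boundary connected sum of the solid torus $\overline{N(K)}$ and $E(J)$, along a disk bounded by $z$, and the curve corresponding to $l$ is a meridian of $J$. After composing $\phi$ with Dehn twists along $A$, we may assume that it takes the longitude of $J$ to the meridian of $L$. Abelianizing the second factor of $\pi_1(M)=\mathbb Z*\pi_1(E(J))$ then gives a homomorphism $\pi_1(M)\to\pi_1(H)$ compatible with $\phi$ on the boundary. So $\phi$ takes curves that are null-homotopic in $M$ to curves that are null-homotopic in $H$. By Lemma~\ref{Lnone}, we conclude:
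\begin{itemize}
\item[$(\dagger)$] $X'$ contains no essential planar surface all of whose boundary curves are null-homotopic in $M$.
\end{itemize}

Let $C\subset X_k$ be the compression body formed by a collar of $\partial X'$ and the 1-handles dual to the disks $E_i$. Then $H_k\cup C$ is a Heegaard splitting of a copy of $M$. Since $\partial X'$ is incompressible in $X'$, the map $\pi_1(C)\to\pi_1(X_k)$ is injective. So a curve in $\partial X_k$ that is null-homotopic in $X_k$ is null-homotopic in $C$, and hence in $M$.

Suppose a meridian of $H_k$ bounds a disk in $X_k$. Then it bounds a disk in $C$, and the Heegaard splitting is reducible. As $M$ is irreducible, it has a splitting of genus at most $k$, so $\pi_1(M)$ has rank at most $k$. However, the double branched cover of $J$ has first homology $(\mathbb Z/3)^{k-1}$, so $\pi_1(E(J))$ has rank at least $k$. By Grushko's theorem $\pi_1(M)$ has rank at least $k+1$, a contradiction.

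Since $X_k$ is irreducible, it remains to exclude essential meridional planar surfaces that are neither disks nor spheres. The boundary curves of such a surface are null-homotopic in $M$. Among all essential planar surfaces in $X_k$ that are not disks and have this last property, choose $F$ to meet $\bigcup E_i$ minimally. There are no circles of intersection.

Suppose there is an arc of intersection, and let $\Delta$ be an outermost disk that such an arc cuts off from some $E_i$. As $F$ is $\partial$-incompressible, the arc also cuts off a disk $D$ from $F$. Replace $D$ by $\Delta$. The new surface is still incompressible and $\partial$-incompressible, because its loops and proper arcs can be moved off $\Delta$ and into $F$. One boundary curve has been changed by the loop $\partial(D\cup\Delta)$, which is null-homotopic in $X_k$ and hence in $M$. After a small isotopy the new surface meets $\bigcup E_i$ in fewer arcs, contrary to the choice of $F$.

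Therefore $F$ is disjoint from the disks $E_i$ and lies in $X'$. It is essential in $X'$, since a compressing or $\partial$-compressing disk there can be moved off the feet of the 1-handles. This contradicts $(\dagger)$ and proves part (2).
\end{proof}

\end{document}
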